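# The Optimal Seed Length for Universal Covertness of Discrete Memoryless Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence $X^n$ from a Discrete Memoryless Source (DMS) with unknown distribution on $k$ letters is to be mapped, invertibly and at the optimal rate $H(X)/H(Y)$, to a word that resembles the output of a given second DMS. Chou, Bloch, and Yener achieved this with a shared seed of more than $(k+2)\log n$ bits and asked whether less suffices. We prove that the Kullback-Leibler divergence can be made to vanish if and only if the seed length $d_n$ satisfies $d_n-\frac{k-3}{2}\log n\to\infty$. Binary sources therefore need no seed, and ternary sources need only a seed length that tends to infinity. The codes have zero error and are covert uniformly over the source distribution. For vanishing error probability, we also determine the seed length needed for every subexponential decay of the divergence and for perfect covertness.

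## I. Introduction

We study universal covertness, introduced by Chou, Bloch, and Yener [1]. An encoder observes $n$ symbols of a DMS $(\mathcal X,p_X)$, where $|\mathcal X|=k$ and $p_X$ is unknown. It must produce a word that, given its length, is close in Kullback-Leibler (KL) divergence to the output of a known DMS $(\mathcal Y,p_Y)$. A decoder that shares a uniform seed with the encoder must recover the source sequence.

The main theorem of [1] attains the optimal ratio $H(X)/H(Y)$ of output length to input length with $\lceil k\log(n+1)\rceil+\lceil\alpha\log n\rceil$ seed bits, where $\alpha>2$. No lower bound on the seed is given there, and the possibility of a shorter seed is left open. We obtain the following answer, in which $\omega(1)$ denotes any sequence tending to infinity.

| Required divergence | Necessary and sufficient seed length |
|---|---|
| $o(1)$ | $\frac{k-3}{2}\log n+\omega(1)$ |
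| $e^{-\omega(\lambda_n)}$, where $1\le\lambda_n=o(n)$ | $\frac{k-3}{2}\log n+\frac{k-1}{2}\log\lambda_n+\omega(1)$ |
| $0$ | $(k-2)\log n+O(1)$ if $k\ge3$, and $\omega(1)$ if $k=2$ |

The closest other results differ from ours as follows.

- Ryabko [3] constructs a cipher with leakage $\epsilon$ for a source known only to lie in a given family. For DMSs, his key length is $\frac{k-1}{2}\log n+2\log(1/\epsilon)+O(1)$. The ciphertext has a fixed length, which reveals nothing but cannot adapt to $H(X)$. In the variable-length model we save $\log n$ bits, and the dependence on $\epsilon$ is through $\log\log(1/\epsilon)$.
- Universal random number generators [4], [5] need no seed, and their output is exactly uniform given its length. They are not invertible. Invertible, deterministic, fixed-length compression with nearly uniform output needs a seed of order about $\sqrt n$ [2].
- Kosut and Sankar [6] found the coefficient $(k-3)/2$ in a different quantity, the third-order term of universal compression without a prefix constraint. There too, the decoder benefits from seeing the codeword length.
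- Quantizing a type at scale $\sqrt n$ is the basis of two-part codes [8] and of the approximate sufficient statistics of Hayashi and Tan [7]. We use this idea in Section IV.

Our scheme splits the type of $X^n$ into three parts. The low-order digits are nearly uniform for every $p_X$ and are sent unprotected. The high-order digits take about $n^{(k-1)/2}$ values. Almost $\log n$ bits of them are carried by the output length, and only the remainder is masked with the seed. Masking the type with a one-time pad comes from [1]. The conversion to $p_Y$ is a form of the interval algorithm of Han and Hoshi [9], [10]. The converse continues the output distribution analytically to complex source parameters and then uses a counting argument.

Section II states the problem. Section III treats covertness conditioned on the type and provides the encoder used throughout. Section IV contains the main results, and Section V concludes.

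## II. Problem Statement

### A. Notation and basic inequalities

Let $\mathcal X=\{1,\dots,k\}$ with $k\ge2$, and write $r=k-1$, $p=p_X$, and $q=p_Y$. We assume that $|\mathcal Y|\ge2$ and that $q$ is positive. Logarithms are to base 2, and $\mathbb V$ is the $\ell_1$ distance. Positive constants $c,C$ depend only on $k$ and $q$ and may change from line to line. Throughout, $n$ is sufficiently large.

The type $T=(T_a)_{a\in\mathcal X}$ is the vector of letter counts of $X^n$, and $\widehat H=H(T/n)$. We write $T'$ for the letter counts of the first $n'=\lfloor n/2\rfloor$ symbols.

If $R$ ranges over a set whose size $b$ is determined by a random variable $A$, let
$$\Lambda(R|A)=\mathbb E[\log b]-H(R|A).$$
This is the average divergence of $P_{R|A}$ from the uniform distribution. Further conditioning cannot decrease it.

There are at most $(n+1)^k$ types, and at most $2^{n\widehat H}$ sequences have type $T$. If two distributions on $N$ points are at distance $v\le1/2$, their entropies differ by at most $v\log(N/v)$. These facts are in [12]. We also need the following estimates.

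**Lemma 1.**

1) For $s\ge1$, with probability at least $1-Ce^{-s}$,
$$|T_a-2T'_a|\le C\big(\sqrt{sT'_a}+s\big)\quad\text{for all }a.\tag{1}$$

2) Let $B$ be an integer shift of a binomial variable with variance $\sigma^2>0$, and let $h\ge1$ be an integer. Then
$$|\mathbb E e^{i\xi B}|\le e^{-2\sigma^2\xi^2/\pi^2}\quad\text{for }|\xi|\le\pi,\tag{2}$$
$$\Lambda(B\bmod h)\le C\sum_{j\ge1}e^{-16\sigma^2j^2/h^2},\qquad \Lambda\big(B\bmod h\,\big|\,\lfloor B/h\rfloor\big)\le \frac{Ch}{\sigma}.\tag{3}$$

*Proof.* By Bernstein's inequality, with the stated probability the counts of each letter $a$ in both halves are within $C(\sqrt{snp_a}+s)$ of their means. For the first half, this implies $np_a\le C(T'_a+s)$. The two means differ by at most 1, so (1) follows.

For a binomial with parameters $(N,\rho)$, we have $|\mathbb Ee^{i\xi B}|^2=(1-4\rho(1-\rho)\sin^2(\xi/2))^N$, which gives (2).

For (3), bound KL divergence by $\log e$ times the $\chi^2$ divergence. By Parseval's identity, the first $\chi^2$ divergence is $\sum_{j=1}^{h-1}|\mathbb Ee^{2\pi ijB/h}|^2$, and (2) applies. The second, averaged over $\lfloor B/h\rfloor$, is at most $h$ times the sum of $\max P_B-\min P_B$ over the blocks of length $h$. By unimodality, this is at most $2h\max P_B$. Fourier inversion and (2) give $\max P_B\le C/\sigma$. ∎

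### B. Model for universal covertness

**Definition 1.** A code with seed length $d_n$ consists of:

- a seed $U$, uniform on $\mathbb Z_K$ with $K=2^{d_n}$ and independent of $X^n$;
- an encoder that maps $(X^n,U)$ and local randomness to a finite word $\widehat Y$ over $\mathcal Y$, whose length is denoted by $M$;
- a decoder $\psi_n$ that maps $(\widehat Y,U)$ to $\mathcal X^n$.

The code does not depend on $p$. Its performance is measured by
$$\mathsf P_n(p)=\mathbb P[\psi_n(\widehat Y,U)\ne X^n],$$
$$\mathsf D_n(p)=\mathbb E\,\mathbb D\big(P_{\widehat Y|M}\,\|\,q^{\otimes M}\big),\qquad \mathsf V_n(p)=\mathbb E\,\mathbb V\big(P_{\widehat Y|M},q^{\otimes M}\big).$$
Pinsker's inequality gives $\mathsf V_n^2\le2\mathsf D_n$. We write $\overline Y$ for a word drawn from $q^{\otimes M}$, independently of everything else given $M$. Thus $\mathsf V_n=\mathbb V(P_{\widehat Y},P_{\overline Y})$.

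**Definition 2.** A sequence of codes is *admissible* if, for every $p$ and every $\gamma>0$,
$$\mathsf P_n(p)\to0\quad\text{and}\quad\mathbb P\big[M/n>H(X)/H(Y)+\gamma\big]\to0.$$
It is *regular* if, in addition, $\sup_p\mathsf P_n(p)\to0$, the length $M$ is a function of $X^n$, and $M=O(n)$.

Our converses apply to all admissible sequences. Our constructions are regular.

**Remark 1.** In [1], the divergence is a random variable through the length and is required to vanish. Our codes make it vanish in mean. Convergence in probability already implies $\mathsf V_n\to0$, so Theorem 2 below holds under either interpretation. The analysis in [1] proceeds conditionally on the type, and Section III treats that stronger requirement.

**Remark 2.** The proof of the main theorem of [1] also uses local randomness. For nonuniform $q$, a logarithmic seed is impossible without it, for a reason similar to that in [2]. Take a deterministic encoder and uniform $p$. Every possible output has probability at least $k^{-n}/K$, and the outputs with probability above $2k^{-n}$ have total mass at most $2\mathsf P_n$. If $\mathsf P_n,\mathsf V_n\to0$, then with high probability $\log q^{\otimes M}(\overline Y)$ lies in an interval of length $d_n+3$ determined by $M$. Reliability forces $M\ge cn$ with high probability, so the central limit theorem gives $d_n/\sqrt n\to\infty$.

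## III. Special Case: Covertness Given the Type

### A. Descriptions of the type

In all constructions we may assume $K\le(n+1)^k$, by discarding surplus seed bits.

**Definition 3.** A *description* consists of a triple $(G,E,R)$ and a rule that guesses $T$ from it, where:

- the *label* $G$ is a function of $X^n$ with values in a finite set $\mathcal G$;
- $E\in\mathbb Z_K$ and $R\in\{0,\dots,b(G)-1\}$, with $b(G)\le(n+1)^k$;
- $(E,R)$ is generated from $(G,T)$ by a channel that does not depend on $p$.

The description is *deterministic* if this channel is.

Fix $\delta\in[n^{-1/4},1]$ and an injective map $m:\mathcal G\to\mathbb N$ with $m\le Cn$. We say that the description *fails* if the guess is wrong or if $m(G)H(Y)<n(\widehat H+\delta)$.

### B. Coding scheme

Let $\mathcal A$ be the set of sequences with label $G$ and type $T$, and let $I\in\{0,\dots,|\mathcal A|-1\}$ be the rank of $X^n$ in $\mathcal A$. The encoder draws $W$ uniformly from $[0,1)$ and computes
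$$E'=(E+U)\bmod K,\qquad \Xi=\frac1K\left(E'+\frac1{b(G)}\Big(R+\frac{I+W}{|\mathcal A|}\Big)\right).$$
We call the interval swept by $\Xi$ as $W$ varies the *slot*. The encoder sets $M=m(G)$, partitions $[0,1)$ into half-open intervals of lengths $q^{\otimes M}(y)$, $y\in\mathcal Y^M$, and outputs the word whose interval contains $\Xi$.

The decoder obtains $G$ from $M$. From the left endpoint of the interval of $\widehat Y$, it reads $E'$ and $R$. It then removes the seed, guesses $T$, and reads $I$. Decoding is correct whenever the guess is right and the interval of $\widehat Y$ lies inside the slot.

**Lemma 2.** This code satisfies
$$\mathsf D_n(p)\le\Lambda(R|G),\qquad \mathsf P_n(p)\le\mathbb P[\text{failure}]+e^{-cn\delta^2}.$$
If the description never fails, there is also a zero-error code with the same length and seed for which $\mathsf D_n(p)\le\Lambda(R|G)+e^{-cn\delta^2}$. If $b\equiv1$ and $G$ is a function of $T$, both divergence bounds also hold conditionally on each value of $T$.

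*Proof.* See Appendix A.

### C. Results

**Theorem 1.** There is a constant $C_0$ with the following property. Suppose that $k\ge3$ and $d_n\ge(k-2)\log n+C_0$, or that $k=2$ and $d_n\to\infty$. Then there is a regular sequence of codes in which $M$ is a function of $T$ and
$$P_{\widehat Y|T=t}=q^{\otimes M}\quad\text{for every type }t.$$
For any positive $\ell_n=o(n)$, one can instead have zero error and $\max_t\mathbb D(P_{\widehat Y|T=t}\|q^{\otimes M})\le e^{-\ell_n}$.

*Proof.* See Section III-D.

**Proposition 1.** Suppose that an admissible sequence satisfies
$$\mathbb E\,\mathbb V\big(P_{\widehat Y|M,T},q^{\otimes M}\big)\to0\quad\text{for every }p.\tag{4}$$
Then $d_n\ge(k-2)\log n-O(1)$, and $d_n\to\infty$ if $k=2$. Condition (4) holds whenever $\mathsf D_n(p)=0$ for all $p$ and all large $n$.

*Proof.* See Appendix D.

### D. Proof of Theorem 1

Fix $\delta\in(0,1]$. Let $N_j$ be the number of types $t$ with $j\delta\le H(t/n)<(j+1)\delta$. We claim that $N_j\le C\delta n^r$ when $k\ge3$.

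Use polar coordinates in $\mathbb R^r$ centered at the uniform distribution, so that the radius satisfies $\rho\le1$. Along a ray, $g(\rho)=\log k-H$ is convex and vanishes at 0. Pinsker's inequality gives $g(\rho)\ge c\rho^2$. Since $r\ge2$,
$$g'(\rho)\ge g(\rho)/\rho\ge c\rho\ge c\rho^{r-1}.$$
Integrating along rays shows that $\{p:j\delta\le H(p)<(j+1)\delta\}$ has volume at most $C\delta$. This set is a difference of two convex sets, so $N_j/n^r$ converges to its volume. The claim follows.

Divide these $N_j$ types into $\lceil N_j/K\rceil$ groups of size at most $K$. Give the groups distinct integer lengths in
$$\big[(j+2)n\delta/H(Y),\ (j+3)n\delta/H(Y)\big).$$
For $k\ge3$, the claim shows that there are enough lengths if $C_0$ is large, independently of $\delta$. For $k=2$, there are enough because $N_j\le n+1$ and $K\to\infty$.

Let $G$ be the group of $T$, let $E$ be the position of $T$ in that group, and let $b\equiv1$. This description never fails, $\Lambda(R|G)=0$, and $MH(Y)/n\le\widehat H+3\delta$. The construction works for each fixed $\delta$ and all large $n$. We may therefore let $\delta\to0$ slowly, with $n\delta^2/(\ell_n+\sqrt n)\to\infty$. Since $\widehat H\to H(X)$ in probability, Lemma 2 completes the proof. ∎

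## IV. Covertness with a Seed of Optimal Length

### A. Results

**Theorem 2.** For any $k\ge2$, any $q$, and any seed lengths $(d_n)$, the following are equivalent.

1) $d_n-\frac{k-3}{2}\log n\to\infty$.
2) Some admissible sequence has $\mathsf V_n(p)\to0$ for every $p$.
3) Some regular sequence has zero error and $\sup_p\mathsf D_n(p)\to0$.

**Theorem 3.** Let $1\le\lambda_n=o(n)$. For any $k\ge2$, any $q$, and any seed lengths $(d_n)$, the following are equivalent.

1) $d_n-\frac{k-3}{2}\log n-\frac{k-1}{2}\log\lambda_n\to\infty$.
2) Some admissible sequence has $\mathsf V_n(p)\le e^{-\omega(\lambda_n)}$ for every $p$.
3) Some regular sequence has $\sup_p\mathsf D_n(p)\le e^{-\omega(\lambda_n)}$.

The codes in 3) can be chosen with zero error if, in addition, $k\ge3$ and
$$d_n-(k-1)\log(\lambda_n+\log\log n)\to\infty.\tag{5}$$

For $k=2$, condition 1) of both theorems holds with $d_n=0$. For $k\ge4$ and $\lambda_n=O(n^{(k-3)/(k-1)})$, condition 1) of Theorem 3 implies (5). For $k\geq 4$, a seed of
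$$\tfrac{k-3}{2}\log n+\tfrac{k-1}{2}\log\log n+\omega(1)$$
bits is therefore necessary and sufficient for zero error together with a divergence smaller than every power of $1/n$.

In both theorems, 3) implies 2) by Pinsker's inequality. Sections IV-C and IV-D show that 1) implies 3). The remaining implication follows from a finite-length bound. For $\theta\in\mathbb R^r$, set $\theta_k=0$ and
$$p_\theta(a)=e^{\theta_a}/Z(\theta),\qquad Z(\theta)=\sum_{a=1}^ke^{\theta_a}.$$

**Proposition 2.** There are $c,L_0>0$, depending only on $k$, with the following property. Let $L_0\le L\le n$, and let $\mathcal M$ be a finite set of lengths. Suppose that a code satisfies
$$\mathsf V_n(p_\theta)\le e^{-L},\qquad \mathsf P_n(p_\theta)\le\tfrac18,\qquad \mathbb P_\theta[M\notin\mathcal M]\le\tfrac18\tag{6}$$
for all $\theta\in[-2,2]^r$ outside a set of Lebesgue measure at most $1/4$. Then
$$K|\mathcal M|\ge c\,(nL)^{r/2}.$$

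*Proof.* See Appendix D.

To deduce 1) from 2), take $\lambda_n=1$ in the case of Theorem 2. Fix $A\ge L_0$, put $L=A\lambda_n$, and let $\mathcal M$ contain all lengths up to $2n\log k/H(Y)$. Every $\theta$ satisfies (6) eventually, so the measure of the exceptional set tends to zero. Hence
$$K\ge cA^{r/2}n^{r/2-1}\lambda_n^{r/2}$$
for large $n$. Since $A$ is arbitrary, 1) follows.

### B. Preliminary lemmas

The first lemma shows that the length can carry any label with $o(n)$ values at no cost in rate.

**Lemma 3.** Let $(G_0,E,R)$ be descriptions with $|\mathcal G_0|=o(n)$. Suppose that, for all $p$, the guess is wrong with probability at most $\pi_n\to0$ and $\Lambda(R|G_0,T')\le\Lambda_n$. Then some regular sequence has $\sup_p\mathsf D_n(p)\le\Lambda_n$.

If the descriptions are deterministic, then for any positive $\ell_n=o(n)$, some regular sequence has zero error and
$$\sup_p\mathsf D_n(p)\le\Lambda_n+C\sqrt{\pi_n}\log n+e^{-\ell_n}.$$

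*Proof.* See Appendix A.

We next define the low-order digits of the type. Their scale is chosen from the first half of the sequence, which makes the bounds uniform up to the boundary of the simplex.

Fix $L\in[1,n]$. Let $a^*$ be the first letter that maximizes $T'_a$. For $a\ne a^*$, let $\tau_a\in\{1,2,4,\dots\}$ be the least power of two exceeding $T'_a$, so that $\tau_a\le n$. Define
$$h_a=\big\lceil\sqrt{\tau_a/L}\,\big\rceil,\qquad Q_a=\lfloor T_a/h_a\rfloor,\qquad R_a=T_a\bmod h_a.$$
Write $\Sigma=(a^*,(\tau_a))$, $Q=(Q_a)$, and $R=(R_a)$. The triple $(\Sigma,Q,R)$ determines $T$. We regard $R$ as an integer smaller than $b=\prod_{a\ne a^*}h_a$, which is determined by $\Sigma$.

**Lemma 4.** For every $p$,
$$\Lambda(R|T',Q)\le CL^{-1/2},\qquad \Lambda(R|T')\le Ce^{-cL}.$$

*Proof.* See Appendix B.

Under condition 1) of either theorem, we can choose $L=L_n\le n$ such that
$$L/\lambda_n\to\infty,\qquad (nL)^{r/2}=o(nK).\tag{7}$$

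### C. Proof of Theorem 2

Call $Q$ *typical* for $\Sigma$ if $h_aQ_a\le C_1(\tau_a+n^{1/4})$ for all $a\ne a^*$. By (1) with $s=n^{1/4}$, for a suitable constant $C_1$ the probability that $Q$ is not typical is at most $\pi_n=Ce^{-n^{1/4}}$. The number of typical pairs $(\Sigma,Q)$ is at most
$$k\Big(\sum_\tau\big(1+C_1\sqrt{\tau L}+C_1n^{1/4}\big)\Big)^r\le C(nL)^{r/2},$$
where $\tau$ runs over the powers of two up to $n$.

For each $\Sigma$, divide the typical values of $Q$ into as few groups of size at most $K$ as possible. Let $G_0$ consist of $\Sigma$ and the group of $Q$, and let $E$ be the position of $Q$ in its group. If $Q$ is not typical, use the first group and $E=0$.

This description is deterministic and determines $T$ whenever $Q$ is typical. By (7),
$$|\mathcal G_0|\le C(\log n)^r+C(nL)^{r/2}/K=o(n).$$
Since $G_0$ is a function of $(T',Q)$, Lemma 4 gives $\Lambda(R|G_0,T')\le CL^{-1/2}\to0$. The zero-error part of Lemma 3, with $\ell_n=\sqrt n$, yields 3). ∎

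### D. Proof of Theorem 3

The binary case is proved in Appendix C, so let $k\ge3$. To use the exponential bound in Lemma 4, we compute the label from $T'$ alone. The label then serves as side information, in the manner of Slepian-Wolf coding [11].

Let $J=\lfloor K^{1/r}\rfloor$ and define
$$G_0=\Big(\Sigma,\ \big(\lfloor 8T'_a/(Jh_a)\rfloor\big)_{a\ne a^*}\Big),\qquad E=(Q_a\bmod J)_{a\ne a^*}.$$
The variable $E$ takes at most $J^r\le K$ values. By (7), $\sqrt{nL}/J=o(n^{1/r})$. Therefore
$$|\mathcal G_0|\le k\Big(\sum_\tau\big(1+8\sqrt{\tau L}/J\big)\Big)^r\le C\big(\log n+\sqrt{nL}/J\big)^r=o(n).$$
The same relation gives $J^2/L=\omega(n^{1-2/r})$, which tends to infinity because $r\ge2$.

The pair $(E,R)$ determines $T_a$ modulo $Jh_a$. The label determines a number within $Jh_a/4$ of $2T'_a$. The guess for $T_a$ is the member of the residue class nearest to this number. It is correct if $|T_a-2T'_a|<Jh_a/4$.

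Since $Jh_a\ge J\max(1,\sqrt{\tau_a/L})$, we can apply (1) with $s=c\min(J,J^2/L)$ for a small $c$. The guess is then wrong with probability at most
$$\pi_n=C\exp\big(-c\min(J,J^2/L)\big)\to0.$$
Lemma 4 gives $\Lambda(R|G_0,T')=\Lambda(R|T')\le Ce^{-cL}$. Lemma 3 and (7) now yield 3).

If (5) holds, then $J/(\lambda_n+\log\log n)\to\infty$. Replacing $L$ by $\min(L,J)$ preserves (7) and gives $\pi_n\le Ce^{-cJ}$. Thus $\sqrt{\pi_n}\log n\le e^{-\omega(\lambda_n)}$. The zero-error part of Lemma 3, with $\ell_n=\sqrt{n\lambda_n}$, completes the proof. ∎

## V. Concluding Remarks

Universal covertness at the optimal rate is possible exactly when the seed length exceeds $\frac{k-3}{2}\log n$ by an amount that tends to infinity. The logarithmic order in [1] is thus necessary precisely for alphabets with at least four letters. For $k\geq 3$, as the required divergence decreases to zero, the seed length increases to $(k-2)\log n+O(1)$.

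As in [1], the criterion does not hide the output length, and the encoder randomizes locally. We have not determined the optimal seed for deterministic encoders with uniform $p_Y$. Nor have we determined the full tradeoff of Theorem 3 under a zero-error constraint.

## Appendix A: Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* All sequences in $\mathcal A$ have the same probability. Hence, given $(G,T,E,R)$, the variables $E'$ and $(I+W)/|\mathcal A|$ are independent and uniform. The conditional density of $\Xi$ given $G$ is therefore at most $b(G)$, and its average divergence from the uniform density is $\Lambda(R|G)$. Since $m$ is injective, conditioning on $M$ is the same as conditioning on $G$. Data processing gives $\mathsf D_n\le\Lambda(R|G)$.

Call $y\in\mathcal Y^M$ *light* if $q^{\otimes M}(y)\le2^{-MH(Y)+n\delta/2}$. By Hoeffding's inequality and $M\le Cn$, the other words have $q^{\otimes M}$-mass at most $e^{-cn\delta^2}$. One of them is output with probability at most $(n+1)^ke^{-cn\delta^2}$.

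The slot has length at least $(n+1)^{-2k}2^{-n\widehat H}$. In the absence of failure, the length of a light interval is thus at most
$$\eta=(n+1)^{2k}2^{-n\delta/2}$$
times that of the slot. Since $\Xi$ is uniform on the slot, it falls in a light interval not contained in the slot with probability at most $2\eta$. The polynomial factors are absorbed because $n\delta^2\ge\sqrt n$. This proves the bound on $\mathsf P_n$.

For zero error, partition $[0,1)$ according to $q^{\otimes M}$ conditioned on the light words. This adds at most $-\log q^{\otimes M}(\text{light})\le Ce^{-cn\delta^2}$ to the divergence bound. Every interval now has length at most $2\eta$ times that of the slot, so the slot contains a whole interval.

Whenever the selected interval is not contained in the slot, the encoder substitutes one that is. Decoding is then always correct. Given $G$, a substitution occurs with probability at most $4\eta$. By continuity of entropy and the bound $|\log q^{\otimes M}|\le Cn$, the divergence changes by at most $C\eta(n+\log(1/\eta))$. This gives the second bound.

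If $b\equiv1$ and $G$ is a function of $T$, then $\Xi$ is uniform given $T$, and the same arguments apply to each type. ∎

*Proof of Lemma 3.* For the first assertion, take $\ell_n=1$. Choose $\delta\to0$ so slowly that $|\mathcal G_0|/\delta=o(n)$ and $n\delta^4/(\ell_n+\sqrt n)\to\infty$. Put
$$\widetilde H=\delta\lceil H(T'/n')/\delta\rceil,\qquad G=(G_0,\widetilde H).$$
There are $N=o(n)$ such labels, and $\Lambda(R|G)\le\Lambda_n$. Number the labels from 0 to $N-1$. Let $m(G)$ be the least integer that is at least $n(\widetilde H+2\delta)/H(Y)$ and is congruent modulo $N$ to the number of $G$. Then $m$ is injective, $m\le Cn$, and $m(G)/n\to H(X)/H(Y)$ in probability.

Entropy is Hölder continuous of order $1/2$ on the simplex. Hoeffding's inequality therefore gives $\mathbb P[\widehat H>\widetilde H+\delta]\le Ce^{-cn\delta^4}$. The failure probability is at most $\pi'=\pi_n+Ce^{-cn\delta^4}$, and Lemma 2 proves the first assertion.

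For a deterministic description, the failure indicator $F$ is a function of $X^n$. When $F=1$, use a new label $*$ with $b(*)=(n+1)^k$, set $E=0$, and let $R$ be the index of $T$. Give $*$ an unused length between $n(\log k+1)/H(Y)$ and $Cn$. The new description never fails, and its value of $\Lambda$ is at most
$$\Lambda(R|G,F)+\pi'k\log(n+1)\le\Lambda_n+H(F)+\pi'k\log(n+1)\le\Lambda_n+C\sqrt{\pi'}\log n.$$
The zero-error part of Lemma 2 proves the second assertion. ∎

## Appendix B: Proof of Lemma 4

Condition on $T'$ and apply the chain rule to the coordinates of $R$. Since further conditioning cannot decrease $\Lambda$, it suffices to fix distinct letters $a,a'$ and bound the contribution of $R_a$ on the event $a^*=a'$, given
$$\mathcal F=\big(T',(T_j)_{j\ne a,a'}\big).$$
For the first inequality of the lemma, we also condition on $Q_a$.

Given $\mathcal F$, the variable $T_a-T'_a$ is binomial with parameters $N$ and $p_a/(p_a+p_{a'})$. Here $N$ counts the occurrences of $a$ and $a'$ in the second half. The contribution is zero if $\tau_a\le L$, since then $h_a=1$. It is always at most $\log\tau_a\le\log n$. We distinguish three cases.

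First, by Hoeffding's inequality, the event that $a^*=a'$ and either $p_{a'}<1/(2k)$ or $N<n(p_a+p_{a'})/4$ has probability at most $Ce^{-cn}$. Its contribution is at most $Ce^{-cL}$, because $L\le n$.

Second, let $\tau>\max(L,6np_a)$ be a power of two. If $\tau_a=\tau$, then $T'_a\ge\tau/2\ge6\,\mathbb ET'_a$. By the Chernoff bound, this has probability at most $2^{-\tau/2}$. These events contribute at most
$$\sum_{\tau>L}2^{-\tau/2}\log\tau\le Ce^{-cL}.$$

In the remaining case, $L<\tau_a\le6np_a$, so $h_a\le2\sqrt{\tau_a/L}$. The conditional variance of $T_a$ satisfies
$$\sigma^2\ge\frac n4\cdot\frac{p_ap_{a'}}{p_a+p_{a'}}\ge\frac{np_a}{8k}\ge\frac{Lh_a^2}{192k}.$$
By (3), the contribution is at most $CL^{-1/2}$ when $Q_a$ is given and at most $Ce^{-cL}$ when it is not. ∎

## Appendix C: Proof of Theorem 3 for Binary Sources

We take $K=1$ and identify $T$ and $T'$ with the counts of the first letter. Fix a small $\varepsilon>0$, and put $h=\lceil1/\varepsilon\rceil$ and $\beta=\varepsilon^2$. We perturb the division of $T$ by $h$ so that the remainder becomes exponentially close to uniform given the quotient.

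Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Define
$$v(x)=\frac1{2\pi}\int\chi(\xi/\beta)e^{i\xi x}\,d\xi.$$
Then $v$ is even, and
$$|v(x)|\le C\beta(1+\beta|x|)^{-2},\qquad |v'(x)|\le C\beta^2(1+\beta|x|)^{-2}.$$
Let $\kappa$ be the distribution on $\mathbb Z$ proportional to $(1+\beta|x|)^{-2}$. Write $\bar v(x)=h^{-1}\sum_{j=0}^{h-1}v(x-j)$, and define $\bar\kappa$ likewise.

Since $h\beta\le2\varepsilon$, there is $\eta=C\varepsilon<1$ such that $|v(x-j)-\bar v(x)|\le\eta\bar\kappa(x)$ for all integers $x$ and $0\le j<h$. Consequently,
$$f_j(x):=(1-\eta)\big(\mathbf 1\{x=j\}-v(x-j)+\bar v(x)\big)+\eta\bar\kappa(x)\ \ge\ (1-\eta)\mathbf 1\{x=j\}.$$
Moreover, $\sum_{g\in\mathbb Z}\sum_{j=0}^{h-1}f_j(t-gh)=1$ for every integer $t$. We may therefore define a channel by
$$\mathbb P[Q=g,R=j\mid T=t]=f_j(t-gh).$$
Under this channel, $T=Qh+R$ with probability at least $1-\eta$.

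If $T$ has law $P$, then $\mathbb P[Q=g,R=j]$ equals $(1-\eta)(P-P*v)(gh+j)$ plus a term independent of $j$. Thus
$$\mathbb V\big(P_{QR},P_Q\times\mathrm{Unif}_h\big)\le2\|P-P*v\|_1.\tag{8}$$

The label $G_0$ records which of the following two cases occurs, together with the value specified for that case.

- If $T'/n'\in[\varepsilon,1-\varepsilon]$, use the channel above with $b=h$. Record $Q$ clipped to $\{0,\dots,\lfloor n/h\rfloor\}$, and guess $Qh+R$ using the clipped value.
- Otherwise, take $b=1$. Record $T$ if $T/n\notin[3\varepsilon,1-3\varepsilon]$, and a dummy symbol if not.

There are at most $C\varepsilon n$ labels. By Hoeffding's inequality, the dummy symbol has exponentially small probability, uniformly in $p$. The guess is therefore wrong with probability at most $C\varepsilon$.

If $p_1\notin[\varepsilon/2,1-\varepsilon/2]$, the first case has exponentially small probability. Otherwise, the law $P$ of $T$ given $T'$ is a shifted binomial with variance at least $c\varepsilon n$. The Fourier transform of $P-P*v$ vanishes for $|\xi|\le\beta$, so (2) gives
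$$\|P-P*v\|_\infty\le\gamma:=e^{-c\varepsilon^5n}.$$
For $A\ge2n$, the decay of $v$ gives $\|P-P*v\|_1\le(2A+1)\gamma+C/(\beta A)$. Taking $A=2n\gamma^{-1/2}$ shows that (8) is exponentially small.

It remains to make $G_0$ a function of $X^n$. In the first case, at least $\binom{n'}{T'}\ge2^{\varepsilon n'}$ sequences share each possible value of $(T',T)$. Divide them among the labels in the proportions prescribed by the channel, rounding each share up or down. Then draw $R$ from the channel's conditional law given $(G_0,T)$. This is a description in the sense of Definition 3. It changes the joint law of $(T',T,G_0,R)$ by at most $(n+1)2^{-\varepsilon n'}$.

On $h$ points, the divergence from the uniform distribution is at most $h\log e$ times the $\ell_1$ distance. Hence, for each fixed $\varepsilon$, all large $n$, and all $p$,
$$|\mathcal G_0|\le C\varepsilon n,\qquad \pi_n\le C\varepsilon,\qquad \Lambda(R|G_0,T')\le e^{-c(\varepsilon)n}\le e^{-\sqrt{n\lambda_n}},$$
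where $c(\varepsilon)>0$. Let $\varepsilon\to0$ sufficiently slowly and apply Lemma 3. ∎

## Appendix D: Proofs of Propositions 1 and 2

We regard $T$ as a point of $\mathbb Z^r$ by dropping its last coordinate. Its law is $P_\theta(t)=\binom nt e^{\theta\cdot t}/Z(\theta)^n$, where $\binom nt$ is the multinomial coefficient. Define
$$\Delta_t=P_{\widehat Y|T=t}-P_{\overline Y|T=t},\qquad F(\theta)=\sum_tP_\theta(t)\Delta_t.$$
The signed measures $\Delta_t$ do not depend on $\theta$ and satisfy $\|\Delta_t\|_1\le2$. For real $\theta$, we have $\|F(\theta)\|_1=\mathsf V_n(p_\theta)$. The formula for $F$ also makes sense for complex $\theta$ with $Z(\theta)\ne0$.

### A counting bound

Let $S=T+N$, where $N\in\mathbb Z^r$ is independent noise whose law does not depend on $\theta$. For an integer $J\ge0$, let $\mathcal L(y)$ be the set of lattice points within sup-distance $J$ of the type of one of the $K$ sequences $\psi_n(y,u)$. We claim that
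$$\int_{[-1,1]^r}\mathbb P_\theta\big[M\in\mathcal M,\ S\in\mathcal L(\overline Y)\big]\,d\theta\le CK|\mathcal M|(2J+1)^rn^{-r}.\tag{9}$$

The Jacobian of $\theta\mapsto p_\theta$ is $\prod_ap_\theta(a)$, which is bounded below on the cube. By the Dirichlet integral,
$$\int_{[-1,1]^r}P_\theta(t)\,d\theta\le C\,\frac{n!}{(n+r)!}\le Cn^{-r}.$$
By convolution, the same bound holds for each value of $S$. The integrand in (9) is at most
$$\sum_{m\in\mathcal M}\sum_{y\in\mathcal Y^m}q^{\otimes m}(y)\,\mathbb P_\theta[S\in\mathcal L(y)].$$
Since $|\mathcal L(y)|\le K(2J+1)^r$, this proves (9).

### Proof of Proposition 1

Condition (4) says that $\mathbb E\|\Delta_T\|_1\to0$. If $\mathsf D_n(p)=0$ for all $p$, then $F\equiv0$. Linear independence of the functions $e^{\theta\cdot t}$ then gives $\Delta_t=0$ for all $t$, so (4) holds.

Take $N=0$ and $J=0$. Reliability and (4) imply $\mathbb P_\theta[T\in\mathcal L(\overline Y)]\to1$. Let $\mathcal M$ contain all lengths up to $2n\log k/H(Y)$. Then (9) and bounded convergence give $K\ge cn^{r-1}$.

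Now let $k=2$, and suppose that $K$ is bounded along a subsequence. We first show that, along it, $MH(Y)\ge n(H(X)-\gamma)$ with probability tending to 1 for every $\gamma>0$. Indeed, $\mathsf V_n\to0$, so with high probability $q^{\otimes M}(\widehat Y)\ge2^{-MH(Y)-n^{2/3}}$. Words with this property and with $MH(Y)<n(H(X)-\gamma)$ decode to at most $2^{n(H(X)-\gamma)+o(n)}$ source sequences. Such a set has vanishing probability.

For $|\theta|\le\rho\le1$, we have $1-C\rho^2\le H(p_\theta)\le1$. A single set $\mathcal M$ of at most $C\rho^2n$ lengths therefore contains $M$ with probability tending to 1 for all these $\theta$. Now (9) gives $\rho\le CK\rho^2$ for large $n$ in the subsequence. This is a contradiction for small $\rho$. ∎

### Proof of Proposition 2

*Step 1: an inequality for holomorphic functions.* We use a form of the classical two-constants theorem [13]. There is an absolute constant $c_0\in(0,1)$ such that, if $g$ is holomorphic near the polydisc $\|z\|_\infty\le3$ and $|g|\le1$ on it, then
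$$\ln|g(z)|\le c_0^r\int_{[-1,1]^r}\ln|g(x)|\,dx\qquad\text{for }\|z\|_\infty\le1.\tag{10}$$

For $r=1$, the function $u=\ln|g|$ is subharmonic and nonpositive. Poisson's inequality on the disc of radius 2 gives
$$u(z)\le\frac1{6\pi}\int_{\pi/4}^{3\pi/4}u(2e^{i\varphi})\,d\varphi.$$
The Poisson kernel of the upper half-disc of radius 3 is bounded below when the interior point lies on this arc and the boundary point lies in $[-1,1]$. Hence $u(2e^{i\varphi})\le c\int_{-1}^1u(x)\,dx$ on the arc. This proves (10) for $r=1$. Applying it to each variable in turn gives the general case.

*Step 2: covertness at complex parameters.* Put $\beta=c_1\sqrt{L/n}$, where $9c_1^2=c_0^r/2$. Then $\beta\le1/3$. For real $\theta$ and $\|z\|_\infty\le3$, taking real parts gives
$$|Z(\theta+\beta z)|\ge Z(\theta+\beta\,\mathrm{Re}\,z)\cos3\beta\ge Z(\theta+\beta\,\mathrm{Re}\,z)\,e^{-9\beta^2}.$$
Thus $F(\theta+\beta z)$ is holomorphic near the polydisc, and its norm on the polydisc is at most $2e^{9c_1^2L}$.

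Let $\mathcal B$ be the exceptional set for (6). Call $\theta\in[-1,1]^r$ *good* if $\theta\notin\mathcal B$ and $\mathcal B$ occupies at most half of the cube $\theta+\beta[-1,1]^r$. By Fubini's theorem and Markov's inequality, the good points have measure at least $2^r-\frac14-\frac12\ge1$.

For good $\theta$, apply (10) to
$$g(z)=\frac{\langle\sigma,F(\theta+\beta z)\rangle}{2e^{9c_1^2L}},$$
where $\sigma$ is any complex function on words with $\|\sigma\|_\infty\le1$. The integral in (10) is at most $-L$. Taking the supremum over $\sigma$ gives
$$\|F(\theta+i\xi)\|_1\le2e^{-c_0^rL/2}\qquad\text{for }\xi\in[-\beta,\beta]^r.\tag{11}$$

*Step 3: smoothing the type.* Let the coordinates of $N$ be independent with the Fejér distribution
$$\mathbb P[N_a=j]=\frac{1-\cos\beta j}{\pi\beta j^2}\quad(j\ne0),\qquad \mathbb P[N_a=0]=\frac\beta{2\pi}.$$
Its characteristic function on $[-\pi,\pi]$ is $\max(0,1-|\xi|/\beta)$. Put $J=\lceil16r/\beta\rceil$. Then $\mathbb P[\|N\|_\infty>J]\le4r/(\pi\beta J)\le1/8$. Also, $J\le\sqrt n$ if $L_0$ is large.

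We have
$$\sum_tP_\theta(t)e^{i\xi\cdot t}\Delta_t=\Big(\frac{Z(\theta+i\xi)}{Z(\theta)}\Big)^nF(\theta+i\xi),$$
and the scalar factor has modulus at most 1. Fourier inversion and (11) therefore give, for good $\theta$ and every $s\in\mathbb Z^r$,
$$\begin{aligned}
\sum_y\big|\mathbb P_\theta[S=s,\widehat Y=y]-\mathbb P_\theta[S=s,\overline Y=y]\big|
&=\Big\|\sum_tP_\theta(t)\,\mathbb P[N=s-t]\,\Delta_t\Big\|_1\\
&\le2\beta^re^{-c_0^rL/2}.
\end{aligned}\tag{12}$$

*Step 4: conclusion.* Fix a good $\theta$. Chebyshev's inequality gives $\|T-\mathbb E_\theta T\|_\infty\le\sqrt{2rn}$ with probability at least $7/8$. Combining this with (6) and the bound on $N$, the event
$$M\in\mathcal M,\qquad S\in\mathcal L(\widehat Y),\qquad \|S-\mathbb E_\theta T\|_\infty\le(\sqrt{2r}+1)\sqrt n$$
has probability at least $1/2$.

This event involves at most $Cn^{r/2}$ values of $S$. By (12), replacing $\widehat Y$ with $\overline Y$ changes its probability by at most $CL^{r/2}e^{-c_0^rL/2}$, which is below $1/4$ if $L_0$ is large. The integrand in (9) is therefore at least $1/4$ at every good $\theta$. Hence
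$$\tfrac14\le CK|\mathcal M|(2J+1)^rn^{-r}\le CK|\mathcal M|(nL)^{-r/2}.\qquad∎$$
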